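# Stable Exact Bistable Fronts in a Reaction Cross-Diffusion System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldurayhim and Biktashev found exact fronts in a two-component system with pure cross-diffusion and quartic kinetics. Those fronts cannot join two stable resting states, and they broke up in all reported simulations. For the same system we construct exact monotonic fronts of ZFK-Nagumo type, with both resting states stable. The kinetics has degree seven, the lowest possible within the polynomial ansatz. We prove that these fronts are spectrally and nonlinearly stable when they are sufficiently wide: every small $H^1$ perturbation gives a global solution that approaches the translates of the front uniformly. We also show that narrow fronts of the family can be unstable.

**Keywords:** reaction-diffusion; cross-diffusion; ZFK-Nagumo model; propagating front; nonlinear stability

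## 1. Introduction

Much of the qualitative theory of reaction-diffusion waves rests on two toy models. In the Fisher-KPP equation [1,2], a stable state invades an unstable one. In the ZFK-Nagumo equation [3], the front joins two stable states. The latter model is especially useful because its front is both explicit and stable [4].

Excitable systems with cross-diffusion support waves with unusual properties, such as reflection on collision [5]. Exact waves have been obtained for piecewise linear kinetics by Biktashev and Tsyganov [6], and in related models in [7,8].

Polynomial kinetics were considered by Aldurayhim and Biktashev [9]; see also [10]. They postulated that the slope of the front is a polynomial in its height, and deduced the reaction term. A quadratic slope gives quartic kinetics, for which at most one of the two resting states is linearly stable. They suggested looking for ZFK-Nagumo fronts at higher degrees, and for stable monotonic fronts in models with nonlinear cross-diffusion. The discrete spectrum and well-posedness were left open.

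In the present work we find the ZFK-Nagumo fronts and prove their nonlinear stability, keeping the cross-diffusion linear. To our knowledge, this is the first proof of stability of any front in this system. The system has no comparison principle, no parabolic smoothing and no spectral gap, so the usual reaction-diffusion arguments do not apply.

The ansatz, the degree count and the dispersion relation come from [9]. The stability proof adapts several known devices:

- removal of the translation mode by a Darboux transformation, used for kinks in [11];
- exponential weights, as in [12];
- Kato's local smoothing multiplier [13];
- a compensating cross term in the energy [14].

The form of the conclusion resembles that obtained for KdV-Burgers fronts in [15].

Section 2 states the problem and the main theorem, and Section 3 constructs the fronts. Sections 4 and 5 treat the continuous and discrete spectra. Nonlinear stability is proved in Section 6 and the instability of narrow fronts in Section 7. Section 8 is a discussion.

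## 2. Problem formulation

We consider the system of [9],
$$
u_t=f(u)-v+D_vv_{xx},\qquad v_t=-D_uu_{xx},\qquad x\in\mathbb R, \tag{1}
$$
with arbitrary $D_u,D_v>0$. A resting state $(u^*,f(u^*))$ is called stable if $f'(u^*)<0$; see Section 4.

Let $Y$ be a real polynomial with
$$
Y(0)=Y(1)=0,\qquad Y<0\ \text{on }(0,1),\qquad Y'(0)=-1.
$$
Put $\nu=Y'(1)$. Let $U$ solve $U'=Y(U)$ with $U(-\infty)=1$ and $U(+\infty)=0$. For $\beta>0$, $0<k<(\beta D_v)^{-1/2}$ and $v_\star\in\mathbb R$, define
$$
c=\sqrt{D_u(1-\beta D_vk^2)},\qquad g=Y\,[\beta-(YY')'],\qquad f=v_\star+\frac{D_uD_vk^3}{c}\,g, \tag{2}
$$
$$
u=U\big(k(x-ct)\big),\qquad v=v_\star+\frac{D_uk}{c}\,U'\big(k(x-ct)\big). \tag{3}
$$

Taking $kx$, $kct$ and $c(v-v_\star)/(D_uk)$ as the new $x$, $t$ and $v$ turns (1) into
$$
u_t=\delta g(u)-sv+\delta v_{xx},\qquad v_t=-u_{xx}, \tag{4}
$$
where
$$
\delta=\frac{D_vk^2}{1-\beta D_vk^2}\in(0,\infty),\qquad s=1+\beta\delta .
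$$
The wave (3) becomes $W(x-t)$, with $W=(U,U')$. Small $\delta$ means small $k$, that is, a wide front.

We call the front *nonlinearly stable* if the following holds. For every sufficiently small $w_0\in H^1(\mathbb R;\mathbb R^2)$, the solution of (4) with data $W+w_0$ exists for all $t\ge0$. Moreover, there is a $C^1$ function $x_0(t)$ such that $w(\xi,t)=(u,v)(\xi+t+x_0(t),t)-W(\xi)$ satisfies
$$
\sup_{t\ge0}\|w(t)\|_{H^1}\le C\|w_0\|_{H^1},\qquad
\lim_{t\to\infty}\big(\|w(t)\|_{L^\infty}+|\dot x_0(t)|\big)=0. \tag{5}
$$

**Theorem.** *Let*
$$
Y(u)=-u(1-u)(1+bu),\qquad 0<b\le1,\qquad 1<\beta<(1+b)^2. \tag{6}
$$

*(i) The polynomial $f$ has degree seven, and (3) is an exact front of (1), monotonic in $u$, which joins two stable resting states. No lower degree admits such a front with $u_x$ a polynomial in $u$.*

*(ii) There is $\delta_0=\delta_0(Y,\beta)>0$ such that the front is nonlinearly stable for $0<\delta<\delta_0$. This holds, more generally, for $Y$ of any degree, provided that*
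$$
1<\beta<\nu^2,\qquad 0\le -YY''\le12\beta\quad\text{on }[0,1]. \tag{7}
$$

*(iii) For $b=1$ and sufficiently large $\delta$, the linearization at the front has a positive eigenvalue.*

For $b=1$ and $1<\beta<4$, the model and its front are
$$
f(u)=v_\star+\frac{D_uD_vk^3}{c}\,u(1-u^2)(15u^4-12u^2+1-\beta),
$$
$$
u=\big(1+e^{2k(x-ct)}\big)^{-1/2},\qquad v=v_\star-\frac{D_uk}{c}\,u(1-u^2).
$$
Here $f-v_\star$ has exactly one zero in $(0,1)$, like the ZFK-Nagumo cubic.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\mathbb R)$.

## 3. Selecting the polynomial reaction term

Consider a front $(\hat u,\hat v)(x-ct)$ of (1) with $c>0$ and $\hat u'=y(\hat u)$, where $y$ is a polynomial of degree $n$. After an affine change of $(u,v)$, we may assume that $\hat u$ decreases from $1$ to $0$. In particular $n\ge2$.

The second equation of (1) integrates to $\hat v=v_\star+(D_u/c)\hat u'$. Since $\hat u'''=y(yy')'$, the first equation is then equivalent to
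$$
c(f-v_\star)=y\,[D_u-c^2-D_uD_v(yy')']. \tag{8}
$$
Hence $\deg f=3n-2$.

**Proposition 1.** *Both resting states are stable if and only if*
$$
0<y'(0)^2<\frac{D_u-c^2}{D_uD_v}<y'(1)^2. \tag{9}
$$
*This requires $\deg f\ge7$.*

*Proof.* At a zero of $y$, (8) gives $cf'=y'[D_u-c^2-D_uD_vy'^2]$. Since $y'(0)\le0\le y'(1)$, both values of $f'$ are negative exactly when (9) holds. A quadratic $y$ has $y'(0)=-y'(1)$, so we need $n\ge3$. ∎

With $y=kY$ and $D_u-c^2=\beta D_uD_vk^2$, equation (8) becomes (2), and (9) becomes $1<\beta<\nu^2$. The cubic (6) has $\nu=1+b$. This proves part (i).

The cubic also satisfies (7), because $0\le-Y\le\frac12$ and $0\le Y''=6bu+2(1-b)\le6$ on $[0,1]$.

Further examples are $Y=u^{j+1}-u$ with $j\ge2$, for which $U=(1+e^{j\xi})^{-1/j}$. Here $\nu=j$ and $0\le-YY''\le j(j+1)/4$, so (7) holds if $\max\{1,j(j+1)/48\}<\beta<j^2$. Part (ii) thus gives stable closed-form fronts in each of the degrees $7,10,13,\dots$

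From now on we assume (7).

## 4. Stability of the fronts: continuous spectrum

Put $q(\xi)=g'(U(\xi))$. Its limits at $\pm\infty$ are
$$
q_+=1-\beta<0,\qquad q_-=\nu(\beta-\nu^2)<0.
$$
Since $\nu>1$, these limits are approached at the rate $O(e^{-|\xi|})$, and all derivatives of $W$ are $O(e^{-|\xi|})$.

The linearization of (4) in the frame $\xi=x-t$ acts on $w=(\phi,\psi)$ by
$$
\mathcal Lw=\big(\phi'+\delta q\phi-s\psi+\delta\psi'',\ \ \psi'-\phi''\big),\qquad \mathcal LW'=0.
$$
At $\pm\infty$, the spatial exponents $z$ of $\mathcal Lw=\lambda w$ are the roots of
$$
\Delta_\pm(z,\lambda)=(\lambda-z)(\lambda-z-\delta q_\pm)-z^2(s-\delta z^2). \tag{10}
$$
We shall also need the scalar operator
$$
L=\partial^3-\beta\partial+q.
$$
Differentiating $U'''-\beta U'+g(U)=0$ gives $LU'=0$.

**Lemma 1.** *(a) If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $\Delta_\pm$ has two roots with $\operatorname{Re}z<0$ and two with $\operatorname{Re}z>0$.*

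*(b) If $\operatorname{Re}\Lambda\ge0$, then $z^3-\beta z+q_\pm-\Lambda$ has two roots with $\operatorname{Re}z<0$ and one with $\operatorname{Re}z>\sqrt\beta$.*

*Proof.* (a) If $z=i\mu$ is a root with $\mu$ real, then $m=\lambda-i\mu$ solves $m^2-\delta q_\pm m+\mu^2(s+\delta\mu^2)=0$. Thus $\operatorname{Re}\lambda<0$ unless $\mu=\lambda=0$. The root count is therefore constant on the connected set under consideration. It is found from $\delta z^4\sim-\lambda^2$ as $\lambda\to+\infty$.

(b) If $z=r+i\mu$ with $0\le r\le\sqrt\beta$, then
$$
\operatorname{Re}(z^3-\beta z)=r(r^2-\beta-3\mu^2)\le0<\operatorname{Re}(\Lambda-q_\pm).
$$
So this strip contains no roots, and the count follows by letting $\Lambda\to+\infty$. ∎

We use the standard consequences of exponential dichotomies for linear ODEs whose coefficients have hyperbolic limits [16]. The associated operator is Fredholm, with index zero if the root counts at the two ends agree. If the right-hand side decays exponentially, any solution without exponential growth decays exponentially. For a homogeneous equation, this decay holds at any rate smaller than that of the slowest decaying exponent.

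In particular, the continuous spectrum of $\mathcal L$ meets the closed right half-plane only at $\lambda=0$.

## 5. Stability of the fronts: discrete spectrum

### 5.1. The limiting operator

**Proposition 2.** *The spectrum of $L$ on $L^2$ in $\operatorname{Re}\Lambda\ge0$ consists of the isolated, algebraically simple eigenvalue $0$.*

*Proof.* By Lemma 1(b), $L-\Lambda$ is Fredholm of index zero there. Put $p=U''/U'=Y'(U)$. Then $p'=(YY'')(U)$, and (7) gives
$$
p\ge-1,\qquad -12\beta\le p'\le0. \tag{11}
$$
From $LU'=0$ we get $q=\beta p-p''-3pp'-p^3$. Hence
$$
L=M(\partial-p),\qquad M=\partial^2+p\partial+2p'+p^2-\beta .
$$
Exchanging the factors gives
$$
\tilde L=(\partial-p)M=\partial^3+(3p'-\beta)\partial+2p''-p^3+\beta p .
$$

We claim that $\tilde L$ has no eigenvalue with $\operatorname{Re}\Lambda\ge0$. Suppose $\tilde L\chi=\Lambda\chi$ with $\chi\in H^3$. Put $a=\sqrt{\beta/3}$ and $\zeta=e^{-a\xi}\chi$. The operators $\tilde L$ and $L$ have the same limits at $\pm\infty$, and $a<\sqrt\beta$. By Lemma 1(b), $\zeta$ and its derivatives therefore decay exponentially at both ends. The equation for $\zeta$ is
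$$
\Lambda\zeta=\zeta'''+3a\zeta''+3p'\zeta'+\big[2p''+3ap'-(p-a)^2(p+2a)\big]\zeta .
$$
Multiplying by $\bar\zeta$ and integrating, we obtain
$$
\operatorname{Re}\Lambda\,\|\zeta\|^2=-\int\Big[3a|\zeta'|^2+p'\operatorname{Re}(\bar\zeta\zeta')-3ap'|\zeta|^2\Big]-\int(p-a)^2(p+2a)|\zeta|^2 .
$$
The square bracket is nonnegative, since (11) gives $p'\le0$ and $p'^2\le36a^2|p'|$. Also $p+2a>0$, since $\beta>1$. Thus $\zeta$ vanishes near $+\infty$, where $p\ne a$, and so vanishes identically. This proves the claim.

If $L\phi=\Lambda\phi$ with $\phi\ne0$, then $\chi=(\partial-p)\phi$ solves $\tilde L\chi=\Lambda\chi$. Hence $\chi=0$, so $\phi$ is a multiple of $U'$ and $\Lambda=0$.

If $L\phi=U'$, then $\tilde L\chi=(\partial-p)U'=0$. Again $\chi=0$, which gives $L\phi=M\chi=0$, a contradiction. So the eigenvalue $0$ is algebraically simple, and it is isolated by the Fredholm property. ∎

### 5.2. The full operator

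**Proposition 3.** *For sufficiently small $\delta$, the following hold for every $w=(\phi,\psi)$ with $w'\in L^2$.*

*(a) If $\mathcal Lw=\lambda w$ with $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $w=0$.*

*(b) If $\mathcal Lw+\alpha W'=0$ and $\psi=\phi'-\alpha U'$ for some $\alpha\in\mathbb C$, then $\alpha=0$ and $w$ is a multiple of $W'$.*

*Proof.* (a) By Lemma 1(a), $w$ decays exponentially. Put
$$
\Lambda=2\lambda/\delta,\qquad \theta=(\psi-\phi')/\lambda,\qquad d=\theta-\phi .
$$
The second component of $\mathcal Lw=\lambda w$ gives $\theta'=\psi$. The eigenvalue problem then reads
$$
\theta'''-\beta\theta'+q\phi=\tfrac12\Lambda(\theta+\phi),\qquad d'=\lambda\theta. \tag{12}
$$
If either $\theta$ or $\phi$ vanishes identically, so does $w$.

*Step 1: there is $R$ such that, for small $\delta$, no eigenvalue has $|\Lambda|\ge R$.* Otherwise there is a sequence of solutions with $\delta\to0$, $|\Lambda|\to\infty$ and $\|\phi\|=1$.

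Multiply the first equation of (12) by $\bar\phi$, integrate, and use $\phi'=\theta'-\lambda\theta$. The real part is
$$
\int q|\phi|^2=\operatorname{Re}\lambda\,\big(\|\theta'\|^2+\beta\|\theta\|^2\big)+\tfrac12\operatorname{Re}\Lambda\,\big(\|\theta\|^2+\|\phi\|^2\big)\ge0. \tag{13}
$$
In particular, $\operatorname{Re}\Lambda$ is bounded.

The Fourier transform of (12) is
$$
-\big[i(\mu^3+\beta\mu)+\tfrac12\Lambda\big]\hat\theta=\tfrac12\Lambda\hat\phi-\widehat{q\phi},\qquad (i\mu-\lambda)\hat\theta=i\mu\hat\phi .
$$
Where $\mu\operatorname{Im}\lambda>0$, the square bracket has modulus at least $|\Lambda|/2$. Elsewhere $|i\mu-\lambda|\ge|\mu|$. In both cases $|\hat\theta|\le|\hat\phi|+2|\widehat{q\phi}|/|\Lambda|$, so $\|\theta\|$ is bounded.

Next multiply the first equation of (12) by $2B\bar\theta$, with $B=\tanh\xi$, and use
$$
\operatorname{Re}\big[\lambda(\theta+\phi)\bar\theta\big]=2\operatorname{Re}\lambda\,\operatorname{Re}(\phi\bar\theta)+\tfrac12(|d|^2)'.
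$$
Integration gives
$$
\int B'\Big(3|\theta'|^2+\beta|\theta|^2+\frac{|d|^2}{\delta}\Big)=\int B'''|\theta|^2+2\int B\,(\operatorname{Re}\Lambda-q)\operatorname{Re}(\phi\bar\theta).
$$
The right-hand side is bounded. Hence $\theta$ is bounded in $H^1_{\rm loc}$, and $d\to0$ in $L^2_{\rm loc}$.

Dividing the first equation of (12) by $\Lambda$ shows that $\theta+\phi=2\theta-d\to0$ in distributions. By compactness, $\theta$ and $\phi$ tend to zero in $L^2_{\rm loc}$. Since $\|\phi\|=1$, this gives $\limsup\int q|\phi|^2\le\max q_\pm<0$, contradicting (13).

*Step 2: for small $\delta$, no eigenvalue has $0<|\Lambda|\le R$.* The operator $e^{\tau\xi}Le^{-\tau\xi}$ differs from $L$ by $O(\tau)$ as a map $H^3\to L^2$. Take $\tau>0$ small. By Proposition 2 and perturbation theory [17], its spectrum near the half-disc $\{\operatorname{Re}\Lambda\ge0,\ |\Lambda|\le R\}$ is a single simple eigenvalue. That eigenvalue is $0$, with eigenfunction $e^{\tau\xi}U'$. On the punctured half-disc we therefore have
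$$
\|e^{\tau\xi}\theta\|\le\frac{C}{|\Lambda|}\,\|e^{\tau\xi}(L-\Lambda)\theta\|\qquad\text{whenever } e^{\tau\xi}\theta\in H^3. \tag{14}
$$
Fix $\tau$ so small that, in addition, the two left roots in Lemma 1(b) have $\operatorname{Re}z<-3\tau$ on the half-disc.

Now
$$
\Delta_+/\delta=z(z^3-\beta z+q_+-\Lambda)+\lambda(\tfrac12\Lambda-q_+),\qquad |\lambda|\le\delta R/2 .
$$
For small $\delta$, this polynomial has two roots with $\operatorname{Re}z<-2\tau$. By Lemma 1(a), these are all its roots in the left half-plane. So an eigenfunction satisfies $e^{\tau\xi}\theta,\ e^{\tau\xi}d\in H^3$.

From (12),
$$
(L-\Lambda)\theta=(q-\tfrac12\Lambda)d,\qquad
\|e^{\tau\xi}d\|\le\frac1\tau\|e^{\tau\xi}d'\|=\frac{\delta|\Lambda|}{2\tau}\|e^{\tau\xi}\theta\| .
$$
With (14) this yields $\|e^{\tau\xi}\theta\|\le C\delta\|e^{\tau\xi}\theta\|$, where $C$ does not depend on $\delta$ or $\Lambda$. Hence $\theta=0$ for small $\delta$.

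(b) Substituting $\psi=\phi'-\alpha U'$ into the first component gives
$$
\delta L\phi=-\alpha\,[2U'+\delta g(U)].
$$
By Lemma 1(b), $\phi$ decays exponentially. By Proposition 2, there is $U^*\in\ker L^*$ with $\langle U',U^*\rangle=1$. Then $\alpha[2+\delta\langle g(U),U^*\rangle]=0$, so $\alpha=0$ for small $\delta$. It follows that $\phi$ is a multiple of $U'$ and $\psi=\phi'$. ∎

## 6. Nonlinear stability

Fix $\delta$ for which Proposition 3 holds. Constants may now depend on $\delta$. Write
$$
Q=\delta q,\qquad \rho=\operatorname{sech}\xi,\qquad \|w\|_\rho^2=\int\rho|w|^2,\qquad \mathcal D(w)=\|w'\|^2+\|w\|_\rho^2 .
$$
An energy estimate will control the solution in terms of the local norm $\|w\|_\rho$. A resolvent estimate will then control that norm.

### 6.1. The perturbation equation

The principal part of (4) is a Schrödinger equation, as noted in [5]: $Z=u+i\sqrt\delta\,v$ satisfies $Z_t=-i\sqrt\delta\,Z_{xx}$. It generates a unitary group on every $H^m$.

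For the difference $(u,v)-W(x-t)$, the remaining terms are locally Lipschitz in $H^m$, $m\ge1$. The contraction principle gives a unique local $H^1$ solution, which continues as long as its norm stays bounded. It depends continuously on the data and retains any higher regularity.

While the solution is close to a translate of $W$, the implicit function theorem gives a $C^1$ shift $x_0(t)$ such that $\langle w,W'\rangle=0$, with $\|w(0)\|_{H^1}\le C\|w_0\|_{H^1}$. Writing $\alpha=\dot x_0$, we have
$$
w_t=\mathcal Lw+\alpha W'+H,\qquad \langle w,W'\rangle=0, \tag{15}
$$
where
$$
H=\alpha w'+(N,0),\qquad N=F-Q\phi,\qquad F(\xi,\phi)=\delta[g(U+\phi)-g(U)].
$$

Suppose $\|w\|_{H^1}\le\eta$, with $\eta$ small. Pairing (15) with $W'$ gives $|\alpha|\le C\|w\|_\rho$. Also $|N|\le C\phi^2$ and $|N'|\le C(|\phi\phi'|+\rho\phi^2)$. Therefore
$$
\|H\|_\rho+\|\alpha w\|+\|N'\|+\|N\|_\rho\le C\eta\,\mathcal D(w)^{1/2}. \tag{16}
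$$

By the *linear flow* we mean (15) with $H=0$ and $\alpha=-\langle\mathcal Lw,W'\rangle/\|W'\|^2$. It is a strongly continuous semigroup on $\{w\in H^1:\langle w,W'\rangle=0\}$. For this flow we set $F=Q\phi$.

### 6.2. The energy estimate

**Lemma 2.** *For solutions of (15) that are small in $H^1$, and for all solutions of the linear flow, there is a functional $\mathcal E$, comparable to $\|w\|_{H^1}^2$, such that*
$$
\dot{\mathcal E}+C^{-1}\|w'\|^2\le C\|w\|_\rho^2 .
$$

*Proof.* We compute for smooth solutions. The integrated inequality extends to $H^1$ solutions by continuous dependence.

There are a bounded interval $I$ and constants $\gamma,K>0$ such that the partial derivatives of $F$ satisfy
$$
F_\phi\le-\gamma+K\mathbf 1_I,\qquad |F_\phi|\le C,\qquad |F_\xi|\le C\rho|\phi|.
$$
Let $\Phi(\xi,\phi)=\int_0^\phi F(\xi,r)\,dr$. For $B\in C_c^\infty$, put
$$
E_1=\tfrac12\int(\phi'^2+s\psi^2+\delta\psi'^2),\qquad E_2=\int(s\phi\psi-\Phi),
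$$
$$
E_3=\int B\phi'\psi,\qquad E_4=\tfrac12\int\rho(\phi^2+\delta\psi^2).
$$

Let $\mathcal R$ denote any term bounded by $C\|w\|_\rho(\|w\|_\rho+\|w'\|)$. The terms $w'$, $\alpha w'$ and $\alpha W'$ in the equation contribute only $\mathcal R$ to each $\dot E_j$. The rest of the right-hand side is $(F-s\psi+\delta\psi'',\,-\phi'')$. Integration by parts gives
$$
\begin{aligned}
\dot E_1&=\int F_\phi\phi'^2+\mathcal R,\\
\dot E_2&=-\|F-s\psi\|^2-s\delta\|\psi'\|^2+s\|\phi'\|^2+\delta\int F_\phi\phi'\psi'+\mathcal R\\
&\le-\tfrac12\delta\|\psi'\|^2+C_1\|\phi'\|^2+\mathcal R,\\
\dot E_3&=\tfrac12\int B'(\phi'^2+3\delta\psi'^2)+\mathcal R,\\
\dot E_4&=\mathcal R .
\end{aligned}
$$

Choose $A$ with $A\gamma\ge C_1+s+1$. Choose $B$ with $B'\le-2AK$ on $I$ and $B'\le\frac16$ everywhere, which is possible if its support is long enough. For $\mathcal E=AE_1+E_2+E_3+A_1E_4$ we obtain
$$
\dot{\mathcal E}\le-\|\phi'\|^2-\tfrac14\delta\|\psi'\|^2+\mathcal R .
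$$
Young's inequality gives the stated estimate.

Finally, $-\Phi\ge\frac12(\gamma-K\mathbf 1_I)\phi^2$, and the form $\gamma\phi^2+2s\phi\psi+As\psi^2$ is positive definite because $A\gamma>s$. Since $|E_3|\le C\|w'\|\|w\|_\rho$, a large $A_1$ makes $\mathcal E$ comparable to $\|w\|^2_{H^1}$. ∎

### 6.3. The resolvent estimate

Near $\lambda=0$ we must account for the weakly damped long waves that reach the front from the right. By (10), $\Delta_+$ has an analytic root
$$
z(\lambda)=\lambda-\frac{s}{|Q_+|}\lambda^2+O(\lambda^3),\qquad Q_+=\delta q_+ .
$$
For a small $\lambda_0$, it follows that
$$
\operatorname{Re}z\ge C^{-1}|\lambda|^2,\qquad \operatorname{Re}\frac{dz}{d\lambda}\ge\frac12
\qquad(\operatorname{Re}\lambda>0,\ |\lambda|\le\lambda_0). \tag{17}
$$
The symbol of $\lambda-\mathcal L$ at $+\infty$, evaluated at this root, has the left null vector $(\kappa,1)$, where $\kappa=-z^2/(\lambda-z-Q_+)=O(|\lambda|^2)$.

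Take a smooth $\Theta$ that equals $0$ for $\xi\le0$ and $1$ for $\xi\ge1$. For $\lambda$ as in (17), define
$$
\ell_\lambda(h)=\int\Theta e^{-z\xi}(\kappa h_1+h_2)\,d\xi .
$$
Set $\ell_\lambda=0$ for $|\lambda|>\lambda_0$. We need three properties of this functional.

First, (17) gives $\|e^{-z\xi}\|_{L^2(0,\infty)}\le C/|\lambda|$. One integration by parts then yields
$$
|\ell_\lambda(h')|\le C\|h\|,\qquad |\ell_\lambda(N,0)|\le C(\|N'\|+\|N\|_\rho). \tag{18}
$$

Second,
$$
\sup_{\sigma>0}\int|\ell_{\sigma+i\omega}(h)|^2\,d\omega\le C\|h\|^2. \tag{19}
$$
Indeed, $G_j(z)=\int\Theta e^{-z\xi}h_j\,d\xi$ belongs to the Hardy space of the right half-plane. The maximal theorem [18] gives $\int\sup_{r>0}|G_j(r+i\mu)|^2d\mu\le C\|h_j\|^2$. By (17), we may change variables from $\omega$ to $\mu=\operatorname{Im}z(\sigma+i\omega)$, which proves (19).

Third, for $w\in H^2$ and $\lambda$ as in (17),
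$$
\ell_\lambda\big((\lambda-\mathcal L)w\big)=\int\Theta'(\psi-\phi')+O(|\lambda|\,\|w\|_\rho). \tag{20}
$$
To see this, integrate by parts. The null vector property removes all terms except those containing derivatives of $\Theta$ or the factor $\kappa(Q-Q_+)$.

**Lemma 3.** *For every $\epsilon>0$ there is $C_\epsilon$ with the following property. If $\operatorname{Re}\lambda>0$, $w\in H^1$, $h\in L^2$, $\alpha\in\mathbb C$ and*
$$
(\lambda-\mathcal L)w=\alpha W'+h,\qquad \langle w,W'\rangle=0,
$$
*then*
$$
\|w\|_\rho\le\epsilon\|w'\|+C_\epsilon\Big(\frac{\|h\|_\rho}{1+|\lambda|}+|\ell_\lambda(h)|\Big). \tag{21}
$$

*Proof.* The equation implies $w\in H^2$. If (21) fails, there is a sequence with $\|w_j\|_\rho=1$ and $\|w_j'\|\le1/\epsilon$, along which the bracket in (21) tends to zero. Pairing the equation with $W'$ gives $|\alpha_j|\le C(1+\|h_j\|_\rho)$.

The $w_j$ are equicontinuous and satisfy $|w_j(\xi)|\le C(1+|\xi|)^{1/2}$. So a subsequence converges, locally uniformly and in $\|\cdot\|_\rho$, to some $w$ with
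$$
\|w\|_\rho=1,\qquad w'\in L^2,\qquad \langle w,W'\rangle=0 .
$$
We show that $w$ is a multiple of $W'$, which is a contradiction.

If $|\lambda_j|\to\infty$, dividing the equation by $\lambda_j$ gives $w=0$. Otherwise we may assume $\lambda_j\to\lambda$ and $\alpha_j\to\alpha$, so that $(\lambda-\mathcal L)w=\alpha W'$.

If $\lambda\ne0$, apply Proposition 3(a) to $w-(\alpha/\lambda)W'$.

If $\lambda=0$, the second component says that $\psi-\phi'+\alpha U'$ is constant. Apply $\ell_{\lambda_j}$ to the $j$th equation. By (20), and since $\ell_{\lambda_j}(W')\to-\int\Theta'U'$, the limit is
$$
\int\Theta'(\psi-\phi'+\alpha U')=0.
$$
The constant is therefore zero, and Proposition 3(b) applies. ∎

### 6.4. Proof of part (ii)

Suppose $\|w\|_{H^1}\le\eta$ on $[0,T]$. Continue $w$ beyond $T$ by the linear flow, so that $H=0$ for $t>T$. Let $\sigma_0$ be the larger of $0$ and the growth bound of that flow, and take $\sigma>\sigma_0$.

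On the line $\operatorname{Re}\lambda=\sigma$, the Laplace transform of (15) is
$$
(\lambda-\mathcal L)\tilde w=\tilde\alpha W'+w(0)+\tilde H .
$$
Apply (21), square, and integrate along this line. The contribution of $w(0)$ is bounded using (19) and the integrability of $(1+|\omega|)^{-2}$. The contribution of $\tilde H$ is bounded using (18) and (16). Plancherel's theorem gives
$$
\int_0^\infty e^{-2\sigma t}\|w\|_\rho^2\,dt\le C_\epsilon\|w(0)\|^2+(2\epsilon^2+C_\epsilon\eta^2)\int_0^\infty e^{-2\sigma t}\mathcal D(w)\,dt. \tag{22}
$$

Next multiply the inequality of Lemma 2 by $e^{-2\sigma t}$ and integrate, first on $[0,T]$ and then beyond $T$. This gives
$$
S_\sigma:=\sup_{t\ge0}e^{-2\sigma t}\|w\|_{H^1}^2+\int_0^\infty e^{-2\sigma t}\big(\sigma\|w\|_{H^1}^2+\mathcal D(w)\big)dt
\le C\|w(0)\|_{H^1}^2+C\int_0^\infty e^{-2\sigma t}\|w\|_\rho^2\,dt .
$$
Insert (22), and choose first $\epsilon$ and then $\eta$ small. We obtain
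$$
S_\sigma\le C_*\|w(0)\|_{H^1}^2, \tag{23}
$$
where $C_*$ and $\eta$ are independent of $\sigma$ and $T$.

We now show that $\sigma_0=0$. With $T=0$, (23) applies to every orbit of the linear flow. If $\sigma_0>0$, letting $\sigma\downarrow\sigma_0$ gives $e^{-\sigma_0t}w\in L^2(0,\infty;H^1)$ for every orbit. Datko's theorem [19] states that a strongly continuous semigroup on a Hilbert space decays exponentially if all its orbits are square integrable. The growth bound would then be less than $\sigma_0$, a contradiction.

We may therefore let $\sigma\downarrow0$ in (23):
$$
\sup_{0\le t\le T}\|w\|_{H^1}^2+\int_0^T\mathcal D(w)\,dt\le C_*\|w(0)\|_{H^1}^2 .
$$
If the right-hand side is below $\eta^2/4$, then $\|w\|_{H^1}$ never reaches $\eta$. The solution is global and satisfies the first part of (5).

Since $\|w\|_{L^\infty}^4\le C\|w\|^2\|w'\|^2$, the function $\|w(t)\|_{L^\infty}^4$ is integrable in time. It is also uniformly continuous: $w$ is bounded in $H^1$ and Lipschitz in time in $H^{-1}$, hence uniformly continuous in $H^{3/4}\subset L^\infty$. Thus $\|w(t)\|_{L^\infty}\to0$, and $|\dot x_0|\le C\|w\|_\rho\to0$. ∎

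## 7. The instability of narrow fronts

We prove part (iii). For $b=1$, $g'(u)$ is a cubic in $u^2$. It is negative at $u=0$ and $u=1$, and $\int_0^1g'\,du=0$. Hence $q$ attains a positive maximum $q_0$ at a single, nondegenerate point, which we move to $\xi=0$.

The substitution $\phi=\zeta'-\lambda\zeta$, $\psi=\zeta''$ reduces $\mathcal Lw=\lambda w$ to
$$
\zeta''''-\beta\zeta''+(q-2m)\zeta'+\lambda(m-q)\zeta=0,\qquad m=\lambda/\delta .
$$
Take $m\in[q_0/2,q_0]$, $h=(\delta m)^{-1/6}$ and $\xi=hX$. The equation becomes
$$
\mathcal K\zeta=h^{-2}(q_0-m)\zeta,\qquad
\mathcal K=\partial_X^4-\beta h^2\partial_X^2+h^3\big(q(hX)-2m\big)\partial_X+V_h,
$$
where
$$
V_h=h^{-2}\big(q_0-q(hX)\big)\ge C^{-1}\min(X^2,h^{-2}).
$$

As $h\to0$, $\mathcal K$ converges in the norm resolvent sense, uniformly in $m$, to
$$
\mathcal K_0=\partial_X^4+\tfrac12|q''(0)|X^2 .
$$
To check this, let $(\mathcal K+1)\zeta_h=r_h$ with $r_h\rightharpoonup r$ in $L^2$. Pairing with $\zeta_h$ bounds $\|\zeta_h\|_{H^2}^2+\int V_h|\zeta_h|^2$. The lower bound on $V_h$ makes the sequence precompact in $L^2$, and every limit equals $(\mathcal K_0+1)^{-1}r$. Since $(\mathcal K_0+1)^{-1}$ is compact, norm convergence follows.

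The Fourier transform turns $\mathcal K_0$ into a quartic oscillator, so its lowest eigenvalue $e_0>0$ is simple. For small $h$, $\mathcal K$ thus has a unique eigenvalue $e(h,m)$ near $e_0$. It is continuous in $(h,m)$, and it is real because $\mathcal K$ has real coefficients.

For large $\delta$, the function $m\mapsto h^{-2}(q_0-m)-e(h,m)$ is positive at $m=q_0/2$ and negative at $m=q_0$. At a zero of this function, $\lambda=\delta m>0$ is an eigenvalue of $\mathcal L$. ∎

## 8. Discussion

System (1) with kinetics (2) is a cross-diffusion counterpart of the ZFK-Nagumo model. It has a polynomial reaction term and a closed-form monotonic front between two stable states, and that front is stable when it is wide enough. This settles the first question raised in [9]. It also shows that stable monotonic fronts need neither nonlinear cross-diffusion nor self-diffusion. The perturbations need not have zero mean or lie in a weighted space.

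The result has limits. The threshold $\delta_0$ comes from compactness arguments and has not been evaluated, although part (iii) shows that some restriction on $\delta$ is necessary. We prove convergence of the shape and speed of the front, but not of the shift $x_0(t)$. The minimality of degree seven refers to the polynomial ansatz.

Three continuations seem natural:

- locating the loss of stability as $\delta$ grows, and identifying the bifurcation;
- finding a replacement for Proposition 2 for oscillatory fronts, where the factorization through $U''/U'$ is singular;
- using these fronts as the fast parts of pulses when slow kinetics is restored in the equation for $v$.

## References

1. R. A. Fisher, The wave of advance of advantageous genes, Ann. Eugenics 7 (1937) 355–369.
2. A. N. Kolmogorov, I. G. Petrovsky, N. S. Piskunov, Bull. Moscow Univ. Math. Mech. 1 (1937) 1–25.
3. Ya. B. Zeldovich, D. A. Frank-Kamenetsky, Dokl. Akad. Nauk SSSR 19 (1938) 693–697.
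4. P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977) 335–361.
5. M. A. Tsyganov, J. Brindley, A. V. Holden, V. N. Biktashev, Soliton-like phenomena in one-dimensional cross-diffusion systems: a predator-prey pursuit and evasion example, Physica D 197 (2004) 18–33.
6. V. N. Biktashev, M. A. Tsyganov, Solitary waves in excitable systems with cross-diffusion, Proc. R. Soc. A 461 (2005) 3711–3730.
7. V. Méndez, W. Horsthemke, E. P. Zemskov, J. Casas-Vázquez, Segregation and pursuit waves in activator-inhibitor systems, Phys. Rev. E 76 (2007) 046222.
8. E. P. Zemskov, I. R. Epstein, A. Muntean, Oscillatory pulses in FitzHugh-Nagumo type systems with cross-diffusion, Math. Med. Biol. 28 (2011) 217–226.
9. A. Aldurayhim, V. N. Biktashev, Exact propagating wave solutions in reaction cross-diffusion system, arXiv:2004.07962 (2020).
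10. A. Aldurayhim, Propagating Waves in Reaction Cross-Diffusion Systems, PhD thesis, University of Exeter, 2017.
11. M. Kowalczyk, Y. Martel, C. Muñoz, H. Van Den Bosch, A sufficient condition for asymptotic stability of kinks in general (1+1)-scalar field models, Ann. PDE 7 (2021) 10.
12. R. L. Pego, M. I. Weinstein, Asymptotic stability of solitary waves, Comm. Math. Phys. 164 (1994) 305–349.
13. T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, Adv. Math. Suppl. Stud. 8 (1983) 93–128.
14. Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985) 249–275.
15. B. Barker, J. C. Bronski, V. M. Hur, Z. Yang, Asymptotic stability of sharp fronts: analysis and rigorous computation, arXiv:2112.04700.
16. B. Sandstede, Stability of travelling waves, in: Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002, 983–1055.
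17. T. Kato, Perturbation Theory for Linear Operators, Springer, 1966, Chapter IV.
18. J. B. Garnett, Bounded Analytic Functions, Academic Press, 1981, Chapter II.
19. R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, J. Math. Anal. Appl. 32 (1970) 610–616.
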